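\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\title{A Map Color Theorem for balanced triangulations of connected sums of sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices does a balanced triangulation of a $(d-1)$-manifold with first Betti number $\beta$ need? We answer this question, with an error of at most one vertex, for all $d\geq 4$ and all $\beta\geq 1$. If $n=\lceil (3+\sqrt{1+8\beta})/2\rceil$, then the minimum lies between $dn-2$ and $dn$, and we find its exact value for at least three quarters of all $\beta$. The lower bound comes from a new inequality on flag face numbers. The upper bound comes from explicit triangulations of connected sums of sphere bundles over the circle. In particular, for all $d,n\geq 3$ the complete $d$-partite graph $K_{n,\ldots,n}$ is the graph of a manifold in the balanced Walkup class.
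\end{abstract}

\section{Introduction}

The subject of this paper is the interplay between the topology of a manifold and the number of vertices in its balanced triangulations. Here a simplicial complex of dimension $d-1$ is \textit{balanced} if its vertices can be properly colored with $d$ colors.

The model for results of this kind is the Map Color Theorem \cite{Ringel}, together with its companion on minimal triangulations \cite{Jungerman-Ringel}: with three exceptions, the smallest number of vertices in a triangulated surface is the one predicted by Heawood's formula. In higher dimensions the role of the sphere with $\beta$ handles is played by a connected sum of $\beta$ copies of an $\Sp^{d-2}$-bundle over $\Sp^1$. A Heawood-type lower bound is known for these manifolds \cite{Novik-Swartz, Lutz-Sulanke-Swartz}, but extremal examples have been hard to find. After the constructions of \cite{Kuhnel, Datta-Singh, BDSS}, the authors of \cite{BDSS} noted that no infinite family was known in any fixed dimension above two.

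The balanced version of this problem was taken up by Klee and Novik \cite{Klee-Novik}. They showed that a balanced homology manifold other than a homology sphere has at least $3d$ vertices, and they built a $3d$-vertex triangulation $BM_d$ of an $\Sp^{d-2}$-bundle over $\Sp^1$. Zheng \cite{Zheng} completed the picture for $\beta=1$, and Venturello \cite{Venturello} found further small examples in low dimensions by computer. For arbitrary $\beta$, Juhnke-Kubitzke, Murai, Novik, and Sawaske \cite{JMNS} proved the lower bound on the number of edges conjectured in \cite{Klee-Novik}. As far as we know, the resulting bound on the number of vertices was not known to be attained for infinitely many $\beta$ in any dimension above two.

We treat all dimensions and all $\beta$ at once. Let $M_{d,\beta}$ be the connected sum of $\beta$ copies of the bundle that $BM_d$ triangulates. This bundle is $\Sp^{d-2}\times\Sp^1$ for odd $d$, and the nonorientable $\Sp^{d-2}$-bundle over $\Sp^1$ for even $d$. For $\beta\geq 1$, put
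\[
n(\beta):=\left\lceil \frac{3+\sqrt{1+8\beta}}{2}\right\rceil,
\quad\mbox{so that}\quad
\binom{n(\beta)-2}{2}<\beta\leq\binom{n(\beta)-1}{2}.
\]

\begin{theorem}\label{main}
Let $d\geq 4$, $\beta\geq 1$, and $n=n(\beta)$. The smallest number of vertices in a balanced triangulation of $M_{d,\beta}$ is
\[
\begin{cases}
dn & \mbox{if } (n-3)(2n-2)<4\beta,\\
dn-1 & \mbox{if } (n-3)(2n-3)<4\beta\leq (n-3)(2n-2),\\
dn-1 \mbox{ or } dn-2 & \mbox{if } 4\beta\leq (n-3)(2n-3).
\end{cases}
\]
The same lower bounds hold for every balanced connected homology $(d-1)$-manifold $\Delta$ with $\beta_1(\Delta;\R)\geq\beta$.
\end{theorem}

Among the $n-2$ values of $\beta$ with $n(\beta)=n$, only $\lfloor (n-3)/4\rfloor$ fall under the third case. For example, for $\beta=1,2,\ldots,10$ the minimum equals
\[
3d,\ \ 4d,\ \ 4d,\ \ 5d-1,\ \ 5d,\ \ 5d,\ \ 6d-1,\ \ 6d,\ \ 6d,\ \ 6d.
\]
The paper is organized as follows; definitions and quoted results are gathered in Section 2.

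\begin{itemize}
\item In Section 3, we prove a lower bound theorem that involves only three colors at a time, see Theorem \ref{flagLBT}. It refines the inequality of \cite{JMNS} (for real coefficients), and it shows that at most two colors can be used fewer than $n(\beta)$ times.

\item In Section 4, we determine all pairs (number of vertices, number of handles) that occur in the balanced Walkup class, see Theorem \ref{Walkup}. The extremal complexes are given by a closed formula and have complete $d$-partite graphs.

\item In Section 5, we show how to save one more vertex, see Theorem \ref{one-less}, and we finish the proof of Theorem \ref{main}. In the first case of that theorem our complexes minimize all face numbers simultaneously, see Corollary \ref{f-vector}.
\end{itemize}

Two things are not achieved here. We leave an uncertainty of one vertex in the third case of Theorem \ref{main}. Also, for each $d$ our constructions give only one of the two orientation types, although the lower bounds apply to both.

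\section{Preliminaries}

\subsection{Balanced complexes}
We use the notation of \cite{Klee-Novik}. A balanced $(d-1)$-dimensional complex $\Delta$ comes with a fixed proper coloring by $[d]=\{1,\ldots,d\}$. We write $n_i$ for the number of vertices of color $i$, and $f_{ij}$ for the number of edges whose endpoints have colors $i$ and $j$. The number of $k$-dimensional faces is $f_k$, and
\[
\overline{g}_2(\Delta):=2h_2-(d-1)h_1=2f_1-3(d-1)f_0+2d(d-1).
\]

All manifolds are closed, and homology manifolds may be taken over any field. We need two standard properties of a connected homology $(d-1)$-manifold. First, the link of a face with $d-3$ vertices is a simplicial $2$-sphere. Second, any two facets containing a given vertex $y$ can be joined by a sequence of facets containing $y$ in which consecutive facets share a ridge.

\subsection{Operations on balanced manifolds}
Let $F$ and $F'$ be facets of a balanced complex. Suppose we identify each vertex of $F$ with the vertex of $F'$ of the same color and then delete the resulting facet. If $F$ and $F'$ lie in different components, this is a \textit{balanced connected sum}. If they lie in the same component, are disjoint, and no two identified vertices have a common neighbor, it is a \textit{balanced handle addition}.

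The \textit{balanced Walkup class} $\BH^d$ consists of the connected complexes that these operations produce from copies of $\C^*_d$, the boundary of the $d$-dimensional cross-polytope. Its members built without handles are the \textit{stacked cross-polytopal spheres}. For $d\geq 3$, a member of $\BH^d$ built with $\beta$ handle additions is a PL manifold, namely a connected sum of $\beta$ bundles over $\Sp^1$ with fiber $\Sp^{d-2}$. It is determined up to homeomorphism by $\beta$ and its orientability, and for $d\geq 4$ its first Betti number is $\beta$. All of its color classes have the same size, say $n$, and following the two operations shows that
\begin{equation}\label{edges-Walkup}
f_{ij}=3n-2+2\beta \quad\mbox{for all } i\neq j,
\qquad\mbox{and so}\qquad \overline{g}_2=4\binom{d}{2}\beta .
\end{equation}

We will also use the following criterion.

\begin{theorem}[{\cite{Nevo}}]\label{contraction}
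Let $\{u,u'\}$ be an edge of a triangulated PL manifold such that $\lk(u)\cap\lk(u')=\lk(\{u,u'\})$. Then contracting this edge preserves the PL homeomorphism type.
\end{theorem}

\subsection{Bipartite rigidity}
Let $G$ be a bipartite graph with sides $A$ and $B$ and edge set $E$. Choose generic vectors $p_v\in\R^2$ for $v\in A\cup B$. The \textit{$(2,2)$-rigidity map} of $G$ is
\[
R_G:(\R^2)^{A\cup B}\to\R^E,\qquad (R_Gu)(vw)=\langle u_v,p_w\rangle+\langle u_w,p_v\rangle .
\]
For a real $2\times 2$ matrix $M$, put $M\cdot v:=Mp_v$ if $v\in A$, and $M\cdot v:=-M^{\top}p_v$ if $v\in B$. Then
\begin{equation}\label{trivial}
\langle M\cdot v,p_w\rangle+\langle M\cdot w,p_v\rangle=0 \quad\mbox{for every edge } vw .
\end{equation}
Thus the vectors $(M\cdot v)_v$ lie in the kernel of $R_G$; we call them \textit{trivial}. The matrix $M$ is determined by the values $M\cdot v$ at any two vertices of $B$. So if $|B|\geq 2$, the trivial vectors form a $4$-dimensional space.

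The next result is due to Kalai, Nevo, and Novik. In their terminology it says that planar bipartite graphs are $(2,2)$-stress free.

\begin{theorem}[{\cite{KNN}}]\label{planar}
If $G$ is a planar bipartite graph, then $R_G$ is surjective.
\end{theorem}

\begin{corollary}\label{two-sphere}
Let $\Sigma$ be a balanced $2$-sphere with colors $i,j,\ell$. Let $G$ be the graph of its edges that contain a vertex of color $i$, with $A$ the set of vertices of color $i$. Then every vector in the kernel of $R_G$ is trivial.
\end{corollary}

\begin{proof}
If $\Sigma$ has $N$ vertices, then it has $2N-4$ triangles. Each triangle contains two edges of $G$, and each edge lies in two triangles, so $G$ has $2N-4$ edges. By Theorem \ref{planar}, the kernel of $R_G$ has dimension $2N-(2N-4)=4$.
\end{proof}

\section{A lower bound theorem for three colors}

\subsection{History}
Klee and Novik \cite{Klee-Novik} conjectured, and Juhnke-Kubitzke, Murai, Novik, and Sawaske \cite{JMNS} proved, that every balanced connected homology manifold of dimension $d-1\geq 3$ satisfies
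\begin{equation}\label{JMNS}
\overline{g}_2(\Delta)\geq 4\binom{d}{2}\beta_1(\Delta).
\end{equation}
Since a $d$-colorable graph has at most $\binom{d}{2}(f_0/d)^2$ edges, this yields $f_0\geq d\,(3+\sqrt{1+8\beta_1})/2$. That estimate can be off by almost $d$, because it does not see the sizes of the individual color classes. The following inequality does see them.

\begin{theorem}\label{flagLBT}
Let $\Delta$ be a balanced connected homology $(d-1)$-manifold with $d\geq 4$, and let $i,j,\ell$ be distinct colors. Then
\[
f_{ij}+f_{i\ell}\geq 2(n_i+n_j+n_\ell)-4+4\beta_1(\Delta;\R).
\]
\end{theorem}

In terms of flag $h$-numbers, the theorem reads $h_{\{i,j\}}+h_{\{i,\ell\}}\geq h_{\{j\}}+h_{\{\ell\}}+4\beta_1$. Summing it over all choices of $i$ and $\{j,\ell\}$ gives \eqref{JMNS} with real coefficients.

The use of rigidity for lower bounds goes back to Kalai \cite{Kalai}, and the idea of covering a three-colored subcomplex by $2$-dimensional links is taken from \cite[Lemma 3.5]{Klee-Novik}. For spheres, inequalities that treat the colors asymmetrically are studied in \cite{CJMN, Oba}. The point of our proof is that every class in $H^1(\Delta;\R)$ contributes four dimensions to the cokernel of the rigidity map.

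\subsection{The proof and a bound on the number of vertices}

\noindent\textit{Proof of Theorem \ref{flagLBT}: \ }
Let $T=\{i,j,\ell\}$. Let $A$ be the set of vertices of color $i$, let $B$ be the set of vertices of colors $j$ and $\ell$, and let $G$ be the graph of all edges of $\Delta$ between $A$ and $B$. Write $R=R_G$.

Let $\mathcal{Z}$ be the space of simplicial $1$-cocycles on $\Delta$ with values in real $2\times2$ matrices. Thus $c\in\mathcal Z$ satisfies $c(x,y)+c(y,z)=c(x,z)$ whenever $x,y,z$ lie in a common face, with $c(x,x)=0$. For $c\in\mathcal Z$ and an edge $vw$ of $G$, define
\[
s_c(vw):=\langle c(v,w)\cdot v,\,p_w\rangle .
\]
By \eqref{trivial}, this number does not change when $v$ and $w$ are interchanged.

\smallskip\noindent{\bf Claim.} \textit{If $s_c=Ru$, then there are matrices $\mu(y)$, one for each vertex $y$ of $\Delta$, such that $c(y,y')=\mu(y)-\mu(y')$ for all edges $yy'$ of $\Delta$, and $u_v=\mu(v)\cdot v$ for all $v\in A\cup B$.}

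\smallskip
Let $\rho$ be a face with color set $[d]-T$. Since $d\geq 4$, we can pick a vertex $x=x_\rho$ of $\rho$. For each vertex $v$ of the $2$-sphere $\lk(\rho)$, set $u'_v:=u_v+c(x,v)\cdot v$. If $vw$ is an edge of $G$ in $\lk(\rho)$, then \eqref{trivial} and the cocycle condition give
\begin{align*}
\langle u'_v,p_w\rangle+\langle u'_w,p_v\rangle
&=s_c(vw)+\big\langle (c(x,v)-c(x,w))\cdot v,\,p_w\big\rangle\\
&=s_c(vw)-\langle c(v,w)\cdot v,\,p_w\rangle=0 .
\end{align*}
By Corollary \ref{two-sphere}, there is a matrix $M_\rho$ with $u'_v=M_\rho\cdot v$ for all vertices $v$ of $\lk(\rho)$.

Now write a facet $F$ of $\Delta$ as $\rho\cup\tau$, where $\tau$ has color set $T$. For $y\in F$, put $\mu(F,y):=M_\rho-c(x_\rho,y)$. Then
\begin{align}
\mu(F,y)-\mu(F,y')&=c(y,y') &&\mbox{for all } y,y'\in F, \label{mu1}\\
\mu(F,y)\cdot v&=u_v+c(y,v)\cdot v &&\mbox{for all } y\in F \mbox{ and } v\in\tau. \label{mu2}
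\end{align}
Suppose that two facets $F$ and $F'$ share a ridge containing $y$. If they differ in a color from $T$, then they have the same $\rho$, and $\mu(F,y)=\mu(F',y)$ by definition. Otherwise they have the same $\tau$. As $\tau$ contains two vertices of $B$, eq.~\eqref{mu2} determines $\mu(F,y)$, and again $\mu(F,y)=\mu(F',y)$. Hence $\mu(y):=\mu(F,y)$ does not depend on the facet $F$ containing $y$. The Claim now follows from \eqref{mu1} and from \eqref{mu2} with $y=v$.

Apply the Claim with $c=0$. Since $\Delta$ is connected, $\mu$ is constant, so the kernel of $R$ consists of trivial vectors. Therefore $R$ has rank $2(n_i+n_j+n_\ell)-4$. The Claim also shows that the kernel of the linear map $\mathcal Z\to\coker R$ given by $c\mapsto s_c$ consists of coboundaries. Hence $\dim\coker R\geq 4\beta_1(\Delta;\R)$. It remains to note that the rank of $R$ and the dimension of its cokernel add up to $f_{ij}+f_{i\ell}$. \hfill$\square$

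\begin{corollary}\label{vertex-bound}
Let $\Delta$ be a balanced connected homology $(d-1)$-manifold with $d\geq 4$ and $\beta_1(\Delta;\R)\geq\beta\geq 1$, and let $n=n(\beta)$.
\begin{enumerate}
\item At most two color classes of $\Delta$ have fewer than $n$ vertices.
\item If $f_0(\Delta)\leq dn-r$ for some $r\in\{1,2,3\}$, then $4\beta\leq (n-3)(2n-1-r)$. In particular, $f_0(\Delta)\geq dn-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Number the colors so that $2\leq n_1\leq n_2\leq\cdots\leq n_d$. Since $f_{12}+f_{13}\leq n_1(n_2+n_3)$, Theorem \ref{flagLBT} gives
\begin{equation}\label{product}
4\beta\leq (n_1-2)(n_2+n_3-2).
\end{equation}
By the definition of $n$, we also have
\begin{equation}\label{strict}
4\beta>(n-3)(2n-4).
\end{equation}
These two inequalities are incompatible if $n_3\leq n-1$, which proves Part 1.

If $f_0\leq dn-r$, then Part 1 implies that $n_1+n_2+n_3\leq 3n-r$, and so $n_1\leq n-1$. The function $x\mapsto (x-2)(3n-r-x-2)$ increases for $x\leq n-1$. Thus the right-hand side of \eqref{product} is at most $(n-3)(2n-1-r)$. For $r=3$ this contradicts \eqref{strict}.
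\end{proof}

\section{Vertex-minimal members of the balanced Walkup class}

Since $f_{ij}\leq n^2$, eq.~\eqref{edges-Walkup} shows that a member of $\BH^d$ with $n$ vertices of each color has at most $\binom{n-1}{2}$ handles. Our aim in this section is to prove that there are no other restrictions.

\begin{theorem}\label{Walkup}
Let $d\geq 3$, $n\geq 2$, and $\beta\geq 0$. The class $\BH^d$ has a member with $n$ vertices of each color and $\beta$ handles if and only if $\beta\leq\binom{n-1}{2}$. For $\beta\geq 1$, this member can be chosen to triangulate $M_{d,\beta}$.
\end{theorem}

The extremal complex, with $\beta=\binom{n-1}{2}$ and $n\geq 3$, is easy to write down. Identify each color class with $\Z_n$, so that a potential facet is a word $(a_1,\ldots,a_{d-1},c)\in\Z_n^d$. The facets are the words for which
\begin{equation}\label{formula}
\{a_1,\ldots,a_{d-1}\}=\{a,b\}\quad\mbox{and}\quad c\in\{a+b,\ a+b+1\}
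\end{equation}
for some $a,b\in\Z_n$, where $a=b$ is allowed. The graph of this complex is $K_{n,\ldots,n}$. For $n=3$ the complex is isomorphic to $BM_d$ by \cite[Proposition 6.5]{Klee-Novik}. For $d=3$ it is a triangular embedding of $K_{n,n,n}$ in an orientable surface, the existence of which is classical \cite{White, Ringel-Youngs}.

The proof uses the same pattern for the first $d-1$ colors, and this makes it independent of the dimension. Describing a handlebody by the trees of cells around its vertices is an idea of Datta and Singh \cite{Datta-Singh}, developed further in \cite{BDSS}. The paths $H_c$ in Lemma \ref{round-robin} are Walecki's zigzags, and the next definition is a variant with boundary of the Hamilton cycle embeddings of complete graphs studied in \cite{Ellingham-Stephens}.

\subsection{Schedules}
Throughout, a path has at least one edge.

\begin{definition}\label{schedule}
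A \textit{schedule} consists of a connected simple graph $G$, whose vertices are called \textit{players}, a finite set of \textit{times}, and a map $\tau$ that assigns to each edge of $G$ an arrow $c\to c'$ between two distinct times. We write $c\in\tau(e)$ if $c$ is an end of $\tau(e)$, and we require the following.
\begin{enumerate}
\item[(S1)] For every time $c$, the edges $e$ with $c\in\tau(e)$ form a path $H_c$ in $G$.
\item[(S2)] For every player $a$, the arrows $\tau(e)$ with $a\in e$ are distinct and form a directed path $L_a$.
\end{enumerate}
\end{definition}

Fix $d\geq 3$. For each player $a$ and each $i\in[d-1]$, take a vertex $x_{i,a}$ of color $i$, and let $X_a=\{x_{1,a},\ldots,x_{d-1,a}\}$. For each time $c$, take a vertex $t_c$ of color $d$. For an edge $e=\{a,b\}$ of $G$ with $\tau(e)=(c\to c')$, let $Z_e$ be the copy of $\C^*_d$ whose antipodal pairs are
\[
\{x_{1,a},x_{1,b}\},\ \ldots,\ \{x_{d-1,a},x_{d-1,b}\},\ \{t_c,t_{c'}\}.
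\]
Let $\Delta(\tau)$ be the complex generated by the facets that belong to exactly one $Z_e$.

A facet that involves two players belongs to only one $Z_e$. The number of complexes $Z_e$ containing $X_a\cup\{t_c\}$ is the degree of $a$ in $H_c$. It is also the degree of $c$ in $L_a$, and it is at most two. When it equals two, we call $X_a\cup\{t_c\}$ a \textit{neck}.

\begin{lemma}\label{gluing}
The complex $\Delta(\tau)$ belongs to $\BH^d$ and has $|E(G)|-|V(G)|+1$ handles. Its graph is the union of the graphs of the $Z_e$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose nodes are the edges of $G$, in which each neck joins the two nodes $e$ such that $Z_e$ contains it. For a vertex or an edge $\sigma$ of some $Z_e$, let $\Gamma_\sigma$ be the subgraph of $\Gamma$ formed by the nodes $e$ with $\sigma\in Z_e$ and the necks that contain $\sigma$. These subgraphs are as follows.
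\begin{itemize}
\item If $\sigma$ is $x_{i,a}$ or $\{x_{i,a},x_{j,a}\}$, then $\Gamma_\sigma$ is the line graph of $L_a$.
\item If $\sigma$ is $t_c$, then $\Gamma_\sigma$ is the line graph of $H_c$.
\item If $\sigma$ is $\{x_{i,a},x_{j,b}\}$ with $a\neq b$, then $\Gamma_\sigma$ is a single node.
\item If $\sigma$ is $\{x_{i,a},t_c\}$, then $\Gamma_\sigma$ is a single node, or two nodes joined by a neck.
\end{itemize}
So every $\Gamma_\sigma$ is a tree. The first item and the connectivity of $G$ show that $\Gamma$ is connected. They also show that the number of necks is $\sum_a(\deg_G(a)-1)=2|E(G)|-|V(G)|$.

Start with disjoint copies of the $Z_e$ and glue them along the necks one at a time, deleting each neck as it is glued. At every stage, the copies of a vertex $v$ correspond to the components of the forest formed by the nodes of $\Gamma_v$ and its glued necks. First glue along a spanning tree of $\Gamma$; these steps are balanced connected sums. We claim that each of the remaining $|E(G)|-|V(G)|+1$ steps is a balanced handle addition.

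Let $N$ be the next neck and let $v\in N$. Since $N$ is an unglued edge of the tree $\Gamma_v$, the copies $v'$ and $v''$ of $v$ on its two sides are distinct. Suppose they have a common neighbor, which is a copy of a vertex $w$. Then the edge $\{v,w\}$ lies in two complexes $Z_{e'}$ and $Z_{e''}$ that use the copies $v'$ and $v''$ of $v$, respectively, but the same copy of $w$. Consider the path from $e'$ to $e''$ in $\Gamma_{\{v,w\}}$. It is the only path between these nodes in the tree $\Gamma_w$, so all of its necks have been glued. But it also lies in $\Gamma_v$, and therefore $v'=v''$. This contradiction proves the claim.

Because each $\Gamma_v$ is connected, only one copy of each vertex remains at the end. Thus the final complex is $\Delta(\tau)$. Since $d\geq 3$, no edge is deleted along the way.
\end{proof}

\begin{lemma}\label{orientation}
The manifold $\Delta(\tau)$ is orientable if and only if $d$ is odd or $G$ is bipartite.
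\end{lemma}

\begin{proof}
Order the vertices of each facet by color. If $e=\{a,b\}$ and $\tau(e)=(c\to c')$, then
\[
z(a,b):=(x_{1,a}-x_{1,b})\otimes\cdots\otimes(x_{d-1,a}-x_{d-1,b})\otimes(t_c-t_{c'})
\]
is a fundamental cycle of $Z_e$, and $z(b,a)=(-1)^{d-1}z(a,b)$. A choice of orientations of all the $Z_e$ is therefore a choice of cycles $\epsilon(a,b)z(a,b)$, where the signs satisfy $\epsilon(b,a)=(-1)^{d-1}\epsilon(a,b)$. The glued manifold is orientable if and only if, for some such choice, every neck appears with opposite signs in its two cycles.

Consider a neck $X_a\cup\{t_c\}$ joining $\{a,b\}$ and $\{a,b'\}$. As $L_a$ is directed, $c$ is the head of one of the two arrows and the tail of the other. So the neck has opposite coefficients in $z(a,b)$ and $z(a,b')$, and the condition at this neck is $\epsilon(a,b)=\epsilon(a,b')$. Altogether, the conditions say that $\epsilon(a,b)=\epsilon_a$ depends only on $a$. Signs $\epsilon_a$ with $\epsilon_b=(-1)^{d-1}\epsilon_a$ along all edges of $G$ exist if and only if $d$ is odd or $G$ is bipartite.
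\end{proof}

Suppose that $G$ is obtained from $K_n$ by deleting $k\leq n-3$ edges. Then $G$ is connected. It also has more than $n^2/4$ edges, so it is not bipartite. The last two lemmas give the following statement.

\begin{corollary}\label{summary}
If the graph of a schedule is $K_n$ with $k\leq n-3$ edges deleted, then $\Delta(\tau)$ is a member of $\BH^d$ that triangulates $M_{d,\beta}$ for $\beta=\binom{n-1}{2}-k$.
\end{corollary}

\subsection{The round-robin schedule}

\begin{lemma}\label{round-robin}
Let $n\geq 3$. Take $\Z_n$ both as the set of players and as the set of times, let $G=K_n$, and put
\[
\tau(\{a,b\}):=(a+b\to a+b+1).
\]
This is a schedule in which all paths $H_c$ and $L_a$ have $n-1$ edges. Moreover, a pair $\{a,a+1\}$ gives an end edge of each of the four paths in which it takes part.
\end{lemma}

\begin{proof}
The arrows at a player $a$ are all the arrows $s\to s+1$ with $s\neq 2a$. They form a directed path from $2a+1$ to $2a$. The first arrow of this path comes from $\{a,a+1\}$, and the last one from $\{a-1,a\}$.

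The graph $H_c$ consists of the pairs with sum $c$ or $c-1$. The neighbors of $a$ in it are $c-a$ and $c-1-a$, where a neighbor equal to $a$ is discarded. Composing the two reflections takes $a$ to $a+1$, so $H_c$ is connected and spans $\Z_n$. All degrees are at most two, and $a$ has degree one exactly when $c\in\{2a,2a+1\}$. Such a player exists for every $c$, so $H_c$ is a Hamiltonian path. Finally, $\{a,a+1\}$ lies in $H_{2a+1}$, where $a$ has degree one, and in $H_{2a+2}$, where $a+1$ has degree one.
\end{proof}

The proof shows that $X_a\cup\{t_c\}$ is a facet of $\Delta(\tau)$ exactly when $c\in\{2a,2a+1\}$. Thus $\Delta(\tau)$ is the complex described by \eqref{formula}.

\smallskip\noindent\textit{Proof of Theorem \ref{Walkup}: \ }
Necessity was explained above, and stacked cross-polytopal spheres settle the case $\beta=0$. Let $\beta\geq 1$. A connected sum with $\C^*_d$ adds one vertex of each color, so we may assume that $n=n(\beta)$. Then $\beta=\binom{n-1}{2}-k$ with $0\leq k\leq n-3$.

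Delete the pairs $\{1,2\},\{2,3\},\ldots,\{k,k+1\}$ from the round-robin schedule. If $k>0$, then $n\geq 4$, so every path $H_c$ and $L_a$ has at least three edges. By Lemma \ref{round-robin}, it loses only end edges. Hence we still have a schedule with $n$ players and $n$ times, and Corollary \ref{summary} applies. \hfill$\square$

\section{Saving one more vertex}

All color classes of a member of $\BH^d$ have the same size. To reach $dn-1$ vertices we therefore have to leave this class. It turns out that this can be done precisely when Corollary \ref{vertex-bound} permits it.

\begin{theorem}\label{one-less}
Let $d\geq 3$, $\beta\geq 1$, and $n=n(\beta)$. If $4\beta\leq (n-3)(2n-2)$, then $M_{d,\beta}$ has a balanced triangulation with $n-1$ vertices of one color and $n$ vertices of every other color.
\end{theorem}

We will construct a member of $\BH^d$ in which two vertices can be merged by the following lemma.

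\begin{lemma}\label{fold}
Let $\Delta$ be a balanced PL manifold of dimension $d-1\geq 2$ with two facets $X\cup\{u\}$ and $X\cup\{u'\}$, and assume that all common neighbors of $u$ and $u'$ lie in $X$. Then $\|\Delta\|$ has a balanced triangulation with one vertex fewer in the color of $u$, and with the same number of vert012ices in each other color.
\end{lemma}

\begin{proof}
The vertices $u$ and $u'$ have the same color, so they are not adjacent. Perform the bistellar flip that replaces the two given facets by the join of the edge $\{u,u'\}$ with $\partial X$. In the new complex $X$ is not a face, and so $\lk(u)\cap\lk(u')=\partial X=\lk(\{u,u'\})$. By Theorem \ref{contraction}, contracting $\{u,u'\}$ preserves the homeomorphism type. This edge was the only one with two ends of the same color, so the result is balanced.
\end{proof}

\noindent\textit{Proof of Theorem \ref{one-less}: \ }
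The hypothesis is equivalent to $\beta\leq\binom{n-1}{2}-\lfloor n/2\rfloor$. Since $\beta>\binom{n-2}{2}$, we can write
\[
\beta=\binom{n-1}{2}-\lfloor n/2\rfloor-j \quad\mbox{with}\quad 0\leq j\leq\lceil n/2\rceil-3 .
\]
In particular, $n\geq 5$. We modify the round-robin schedule in four steps.

\smallskip
{\bf Step 1.} Delete all pairs with sum $0$, and identify the times $0$ and $1$ to a single time $*$. The paths $H_c$ with $c\neq 0,1$ are unchanged. The remaining arrows form a directed cycle $C$ of length $n-1$. If $2a\neq 0$, then $L_a$ is $C$ with one arrow removed, which is a path with $n-2$ edges. If $2a=0$, then $L_a=C$.

The graph $H_*$ consists of the pairs with sum $1$ or $-1$. Its degrees are at most two. It is connected, because it links $a$ to $a+2$ and to $1-a$ by walks. For odd $n$ it has a vertex of degree one, namely the solution of $2a=1$, so it is a Hamiltonian path. For even $n$ it is a Hamiltonian cycle.

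\smallskip
{\bf Step 2.} If $n$ is even, delete also the pair $\{n/2,\,n/2+1\}$, which has sum $1$. This turns the cycles $H_*$ and $L_{n/2}$ into paths, and it removes an end edge from $H_2$ and from $L_{n/2+1}$.

For either parity we have now deleted $\lfloor n/2\rfloor$ pairs. Conditions (S1) and (S2) hold with a single exception: $L_0$ is the cycle $C$.

\smallskip
{\bf Step 3.} Delete the pairs $\{a,a+1\}$ for $1\leq a\leq j$. Their sums lie between $3$ and $n-4$, so they are still present, and their arrows avoid $*$. Their players lie strictly between $0$ and $n/2$. By Lemma \ref{round-robin}, these deletions remove only end edges of paths that had at least three edges after Step 1. Thus (S1) and (S2) continue to hold, with the same exception.

\smallskip
{\bf Step 4.} Pick any time $c$. It has degree two in $L_0$, so the player $0$ has degree two in $H_c$ and cuts $H_c$ into two paths. Replace $c$ by a new time $c'$ in the arrows of the edges of the first path, and by a new time $c''$ in those of the second. Now $L_0$ is a directed path with ends $c'$ and $c''$. Every other player lies on at most one of the two paths, so its path $L_a$ changes at most by the renaming of a time.

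\smallskip
We have obtained a schedule $\tau'$ with $n$ players and $n$ times. Its graph is $K_n$ with $\lfloor n/2\rfloor+j\leq n-3$ edges deleted. By Corollary \ref{summary}, $\Delta(\tau')$ triangulates $M_{d,\beta}$. Since $c'$ and $c''$ are the ends of $L_0$, both $X_0\cup\{t_{c'}\}$ and $X_0\cup\{t_{c''}\}$ are facets of $\Delta(\tau')$. The paths $H_{c'}$ and $H_{c''}$ share only the player $0$, so all common neighbors of $t_{c'}$ and $t_{c''}$ lie in $X_0$. Lemma \ref{fold} completes the proof. \hfill$\square$

\smallskip
We can now assemble the main result.

\smallskip\noindent\textit{Proof of Theorem \ref{main}: \ }
Theorem \ref{Walkup} gives a balanced triangulation of $M_{d,\beta}$ with $dn$ vertices. In the second and third cases, Theorem \ref{one-less} gives one with $dn-1$ vertices. The three lower bounds are Part 2 of Corollary \ref{vertex-bound} with $r=1$, $r=2$, and $r=3$, respectively. They apply to $M_{d,\beta}$ because $\beta_1(M_{d,\beta};\R)=\beta$ for $d\geq 4$. \hfill$\square$

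\begin{remark}
If the size of a balanced triangulation is measured by its largest color class, then the answer is exact with no exceptions. Indeed, Part 1 of Corollary \ref{vertex-bound} and Theorem \ref{Walkup} show that, for all $d\geq 4$ and $\beta\geq 1$, the manifold $M_{d,\beta}$ has a balanced triangulation with at most $n$ vertices of each color if and only if $n\geq n(\beta)$.
\end{remark}

Klee and Novik \cite[Section 6]{Klee-Novik} showed that $BM_d$ has the smallest $f$-vector among balanced homology manifolds with nonzero first rational Betti number. Their argument extends to our complexes.

\begin{corollary}\label{f-vector}
Let $d\geq 4$, $\beta\geq 1$, and $n=n(\beta)$, and assume that $4\beta>(n-3)(2n-2)$. Let $\Delta_0\in\BH^d$ have $dn$ vertices and $\beta$ handles. Then $f_k(\Delta)\geq f_k(\Delta_0)$ for all $k$ and every balanced connected homology $(d-1)$-manifold $\Delta$ with $\beta_1(\Delta;\R)\geq\beta$.
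\end{corollary}

\begin{proof}
By Theorem \ref{main}, $f_0(\Delta)\geq f_0(\Delta_0)$. By \eqref{JMNS} and \eqref{edges-Walkup}, $\overline{g}_2(\Delta)\geq\overline{g}_2(\Delta_0)$.

Let $1\leq k\leq d-1$. According to \cite[Theorem 5.3]{Goff-Klee-Novik}, a balanced homology $(d-2)$-sphere with $N$ vertices satisfies $f_{k-1}\geq\psi_k(N)$. Here $\psi_k$ is the increasing affine function that counts the $(k-1)$-faces of stacked cross-polytopal $(d-2)$-spheres. Summing over vertex links gives $(k+1)f_k(\Delta)\geq\sum_v\psi_k(\deg v)$. The right-hand side is linear in $f_0$ and $f_1$, so
\[
f_k(\Delta)\geq A_k\,\overline{g}_2(\Delta)+B_kf_0(\Delta)+C_k
\]
for some constants with $A_k>0$. Equality holds on $\BH^d$, where all vertex links are stacked cross-polytopal spheres. Evaluating on stacked cross-polytopal $(d-1)$-spheres, for which $\overline{g}_2=0$ and $f_k$ grows with $f_0$, shows that $B_k>0$. The assertion follows.
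\end{proof}

We end with the two questions that remain open. In the third case of Theorem \ref{main}, the inequalities in the proof of Corollary \ref{vertex-bound} leave room for a triangulation with two color classes of size $n-1$ and all others of size $n$.

\begin{problem}
Does $M_{d,\beta}$ have a balanced triangulation with $dn-2$ vertices when $4\beta\leq(n-3)(2n-3)$? The first instance is $\beta=11$.
\end{problem}

For the other orientation type the answer must differ at least for small $\beta$: when $\beta=1$, the minimum is $3d+2$ by \cite{Klee-Novik, Zheng}.

\begin{problem}
For large $\beta$, does Theorem \ref{main} hold for the orientable connected sum when $d$ is even, and for the nonorientable one when $d$ is odd?
\end{problem}

{\small
\begin{thebibliography}{99}

\bibitem{BDSS}
B.~A. Burton, B.~Datta, N.~Singh, and J.~Spreer.
\newblock A construction principle for tight and minimal triangulations of manifolds.
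\newblock {\em Exp. Math.}, 27:22--36, 2018.

\bibitem{CJMN}
D.~Cook~II, M.~Juhnke-Kubitzke, S.~Murai, and E.~Nevo.
\newblock Lefschetz properties of balanced 3-polytopes.
\newblock {\em Rocky Mountain J. Math.}, 48:769--790, 2018.

\bibitem{Datta-Singh}
B.~Datta and N.~Singh.
\newblock An infinite family of tight triangulations of manifolds.
\newblock {\em J. Combin. Theory Ser. A}, 120:2148--2163, 2013.

\bibitem{Ellingham-Stephens}
M.~N. Ellingham and D.~C. Stephens.
\newblock The nonorientable genus of joins of complete graphs with large edgeless graphs.
\newblock {\em J. Combin. Theory Ser. B}, 97:827--845, 2007.

\bibitem{Goff-Klee-Novik}
M.~Goff, S.~Klee, and I.~Novik.
\newblock Balanced complexes and complexes without large missing faces.
\newblock {\em Ark. Mat.}, 49:335--350, 2011.

\bibitem{JMNS}
M.~Juhnke-Kubitzke, S.~Murai, I.~Novik, and C.~Sawaske.
\newblock A generalized lower bound theorem for balanced manifolds.
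\newblock {\em Math. Z.}, 289:921--942, 2018.

\bibitem{Jungerman-Ringel}
M.~Jungerman and G.~Ringel.
\newblock Minimal triangulations on orientable surfaces.
\newblock {\em Acta Math.}, 145:121--154, 1980.

\bibitem{Kalai}
G.~Kalai.
\newblock Rigidity and the lower bound theorem. {I}.
\newblock {\em Invent. Math.}, 88:125--151, 1987.

\bibitem{KNN}
G.~Kalai, E.~Nevo, and I.~Novik.
\newblock Bipartite rigidity.
\newblock {\em Trans. Amer. Math. Soc.}, 368:5515--5545, 2016.

\bibitem{Klee-Novik}
S.~Klee and I.~Novik.
\newblock Lower Bound Theorems and a Generalized Lower Bound Conjecture for balanced simplicial complexes.
\newblock {\em Mathematika}, 62:441--477, 2016. arXiv:1409.5094.

\bibitem{Kuhnel}
W.~K{\"u}hnel.
\newblock Higher-dimensional analogues of {C}z\'asz\'ar's torus.
\newblock {\em Results Math.}, 9:95--106, 1986.

\bibitem{Lutz-Sulanke-Swartz}
F.~Lutz, T.~Sulanke, and E.~Swartz.
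\newblock $f$-vectors of 3-manifolds.
\newblock {\em Electron. J. Combin.}, 16(2):Research Paper 13, 2009.

\bibitem{Nevo}
E.~Nevo.
\newblock Higher minors and {V}an {K}ampen's obstruction.
\newblock {\em Math. Scand.}, 101:161--176, 2007.

\bibitem{Novik-Swartz}
I.~Novik and E.~Swartz.
\newblock Socles of {B}uchsbaum modules, complexes and posets.
\newblock {\em Adv. Math.}, 222:2059--2084, 2009.

\bibitem{Oba}
R.~Oba.
\newblock Multigraded strong {L}efschetz property for balanced simplicial complexes.
\newblock Preprint, 2024.

\bibitem{Ringel}
G.~Ringel.
\newblock {\em Map Color Theorem}.
\newblock Springer-Verlag, New York, 1974.

\bibitem{Ringel-Youngs}
G.~Ringel and J.~W.~T. Youngs.
\newblock Das {G}eschlecht des symmetrischen vollst\"andigen dreif\"arbbaren {G}raphen.
\newblock {\em Comment. Math. Helv.}, 45:152--158, 1970.

\bibitem{Venturello}
L.~Venturello.
\newblock Balanced triangulations on few vertices and an implementation of cross-flips.
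\newblock {\em Electron. J. Combin.}, 26(3), 2019. arXiv:1811.10271.

\bibitem{White}
A.~T. White.
\newblock The genus of the complete tripartite graph $K_{mn,n,n}$.
\newblock {\em J. Combin. Theory}, 7:283--285, 1969.

\bibitem{Zheng}
H.~Zheng.
\newblock Minimal balanced triangulations of sphere bundles over the circle.
\newblock {\em SIAM J. Discrete Math.}, 30:1259--1268, 2016.

\end{thebibliography}
}
\end{document}
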